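\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}

\title{The Polyhedral Invariant Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Monniaux's question of whether a program has an inductive
invariant, made of convex polyhedra, that excludes a given set of
states. We settle its decidability for affine programs without guards,
for every control-flow graph. If no location lies on two different
simple cycles, the problem is decidable in every dimension, with
polyhedral initial sets and semilinear forbidden sets, and for both
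rational and real coefficients. This includes the single linear loop,
which to our knowledge was open, and it includes classes of programs
whose safety is undecidable. For every other graph the problem is
undecidable. The decision procedure rests on an extension of
Soittola's theorem to several variables and on a compactness theorem
for the resulting positivity conditions.
\end{abstract}

\section{Introduction}

An \textbf{affine program} is a finite directed graph whose edges are
labelled by affine maps of $\R^d$. An execution starts from an initial
point and applies the maps along an arbitrary walk. The usual way to
show that no execution enters a forbidden set is to exhibit an
\textbf{inductive invariant}: a set at each location, such that these
sets contain the initial points, are mapped into one another by the
edges, and miss the forbidden set.

Convex polyhedra have been a standard choice of invariant since the
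work of Cousot and Halbwachs~\cite{CH78}. Suitable polyhedra are
usually sought by heuristic widening, or by fixing the number of facets
in advance. Monniaux~\cite{Mon19} asked whether their existence can be
decided, and showed that it cannot if a quadratic guard is allowed. He
has recently obtained the same conclusion with linear
guards~\cite{Mon26}. For programs without guards the corresponding
question is decidable for affine subspaces~\cite{Kar76} and for
algebraic sets~\cite{HOPW18}, and for a single linear loop it is
decidable for semialgebraic sets~\cite{ACOW22}. Fijalkow et
al.~\cite{FLOOPW19} studied finite \emph{unions} of polyhedra. They
proved undecidability for unguarded affine programs, and decidability
for a single linear loop with one initial and one forbidden point. None
of these results decides the question for convex polyhedra and
unguarded programs, and we know of no earlier decision procedure even
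for a single loop.

In this paper we answer that question, which we call the
\textbf{Polyhedral Invariant Problem}, as a function of the
control-flow graph. Call a graph \emph{flat} if no location lies on two
different simple cycles. We show that the problem is decidable for flat
graphs, and undecidable for each graph that is not flat. The results
are summarised in Fig.~\ref{fig:results}.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Control-flow graphs & Safety & Polyhedral Invariant Problem\\
\hline
A single loop & Diophantine-hard~\cite{COW15}
  & decidable (Theorem~\ref{thm:main})\\
\hline
All flat graphs & undecidable~\cite{BHHKP08}
  & decidable (Theorem~\ref{thm:main})\\
\hline
Any one non-flat graph & undecidable
  & undecidable (Theorem~\ref{thm:hard})\\
\hline
\end{tabular}
\caption{Unguarded affine programs of arbitrary dimension. Safety asks
whether all executions avoid the forbidden set. The last column is the
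subject of this paper.}
\label{fig:results}
\end{figure}

One motivation comes from the Polyhedron-Hitting Problem of Chonev,
Ouaknine and Worrell~\cite{COW15}, which asks whether the orbit of a
point under one matrix enters a given polyhedron. They showed that a
decision procedure, already in dimension four, would compute
Diophantine approximation constants that are at present out of reach.
Recent preprints announce solutions of the Skolem Problem and of
positivity for simple recurrences~\cite{Sk1,Sk2}, but this obstacle
involves repeated characteristic roots, and we do not use those results.
A polyhedral invariant is a natural certificate that the orbit misses
its target. We show that one can tell, in every dimension, whether such
a certificate exists.

Our method resembles an argument of~\cite{COW15}. There, a question about
polyhedra is turned into one about the simultaneous positivity of linear
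recurrence sequences. When the dominant root is real, the leading
coefficient fixes the sign beyond a threshold, and the finitely many
earlier indices are treated separately. We show that this kind of
argument, applied to one loop after another, proves exactly the linear
inequalities that polyhedral invariants prove. Two new difficulties
arise: the sequences have one index for each loop, and the inequality to
be proved is itself unknown.

The first difficulty is resolved by Theorem~\ref{thm:decomp}. The link
between invariant cones and nonnegative matrix representations is
classical in positive realisation theory~\cite{OMK84,BF04}, and the
sequences in one variable that have such representations were
characterised by Berstel and Soittola~\cite{Ber71,Soi76}. For ordinary
polynomials in several variables, Lopez~\cite{Lop25}, correcting
Karhum\"aki~\cite{Kar77}, gave a criterion in terms of the maximal
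monomials of all partial evaluations. Our criterion is modelled on his
and extends it to exponential polynomials. The second difficulty is
resolved by Theorem~\ref{thm:compact}, which shows that if the
infinitely many conditions on the unknown inequality are inconsistent,
then finitely many of them are. No bound on the number of facets in
terms of the dimension can replace this step, as one sees from an
irrational rotation of the plane combined with an arbitrarily weak
contraction.

We obtain no complexity bound for our procedure. Finding one, and
treating flat programs with guards, are left for future work.

\section{Polyhedral Invariant Problem}

Throughout, $\K$ is either $\Q$ or $\R$, and $\K_+$ is the set of its
nonnegative elements. A \emph{polyhedron over $\K$} is a subset of
$\R^d$ defined by finitely many non-strict linear inequalities with
coefficients in $\K$. A \emph{cell} is a set defined by finitely many
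strict or non-strict linear inequalities with rational coefficients.

An instance consists of a finite directed graph with edge set $E$ (loops
and parallel edges are allowed), an affine map $F_e:\R^d\to\R^d$ with
rational coefficients for each edge $e$, and two sets for each location
$q$: an initial polyhedron $I_q$ over $\Q$, and a forbidden set $T_q$
that is a finite union of cells. Either set may be empty. An
\emph{invariant over $\K$} is a family $(P_q)$ of polyhedra over $\K$
such that
\[
I_q\subseteq P_q \text{ for every location } q,
\qquad
F_e(P_p)\subseteq P_q \text{ for every edge } e:p\to q .
\]
It is \emph{separating} if $P_q\cap T_q=\emptyset$ for all $q$. The
\textbf{Polyhedral Invariant Problem} over $\K$ asks whether a
separating invariant over $\K$ exists.

A graph is flat if and only if each location has at most one outgoing
edge that stays in its strongly connected component. Each component of a
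flat graph is thus a simple cycle, or a single location with no loop.

We first give the decision procedure for flat graphs. It relies on two
results proved later, on Positive Decomposition
(Section~\ref{sec:decomp}) and on Simultaneous Domination
(Section~\ref{sec:simdom}). We then prove undecidability for all other
graphs.

\subsection{Decidability results}

\begin{theorem}\label{thm:main}
For $\K=\Q$ and for $\K=\R$, the Polyhedral Invariant Problem over $\K$
is decidable on the class of all flat programs. When a separating
invariant exists, one can be computed, with real algebraic coefficients
if $\K=\R$.
\end{theorem}

The location-wise intersection of two invariants is an invariant. So a
separating invariant exists if and only if, for each location $t$ and
each cell $T$ of $T_t$, some invariant has $P_t\cap T=\emptyset$. Fix
$t$ and $T$, and write
\[
T=\{x:\alpha_j(x)\ge0\text{ for } j\in J,\quad
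      \alpha_j(x)>0\text{ for } j\in J'\},\qquad J'\subseteq J .
\]
We include the constant function $1$ among the affine functions
$\alpha_j$ with $j\in J'$. For $y\in\K^J$ put
\[
h_y=-\sum_{j\in J}y_j\alpha_j,\qquad \ell(y)=\sum_{j\in J'}y_j .
\]

\begin{lemma}\label{lem:sep}
A polyhedron $P$ over $\K$ is disjoint from $T$ if and only if
$h_y\ge0$ on $P$ for some $y\in\K_+^J$ with $\ell(y)>0$.
\end{lemma}

\begin{proof}
Any such $h_y$ is negative on $T$, which gives one direction.
Conversely, let $P$ be defined by inequalities $\beta_i\ge0$ and be
disjoint from $T$. Homogenise all the inequalities; the constraint $1>0$
then says that the new coordinate is positive. The resulting system has
no solution. By Theorem~\ref{thm:motzkin} there is an identity
$\sum_i z_i\beta_i+\sum_j y_j\alpha_j=0$ with $z_i,y_j\in\K_+$ and
$\ell(y)>0$. Hence $h_y=\sum_i z_i\beta_i\ge0$ on $P$.
\end{proof}

It remains to understand which inequalities $h\ge0$ an invariant can
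prove at $t$. Put $D=d+1$ and identify $x\in\R^d$ with $(x,1)\in\R^D$.
Then $F_e$ becomes a rational matrix $A_e$, and $h$ becomes a row vector.
For a walk $w=e_1\cdots e_m$ write $A_w=A_{e_m}\cdots A_{e_1}$. Let $V_q$
be a finite set of rational generators of the closed convex cone
generated by $I_q\times\{1\}$.

A \emph{monomial} in $k$ variables is a function
$\prod_{i=1}^k n_i^{j_i}\lambda_i^{n_i}$ on $\N^k$, where the
\emph{degrees} $j_i$ are natural numbers and the \emph{bases}
$\lambda_i\in\C\setminus\{0\}$ are algebraic over $\K$. We take $0^0=1$,
and for $k=0$ the only monomial is $1$. Distinct monomials are linearly
independent. An \emph{exponential polynomial} is a finite complex linear
combination of monomials. It is \emph{non-degenerate} if, for each
variable, its bases lie in a finite set $\Lambda$ such that
\begin{itemize}
\item $\Lambda$ is closed under conjugation over $\K$;
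\item no quotient of two distinct elements of $\Lambda$ is a root of
unity; and
\item an element of $\Lambda$ that has a positive real power is itself a
positive real number.
\end{itemize}

We now parametrise the walks of a flat graph. For a location $q$ on a
cycle, let $\gamma_q$ be that cycle, read as a closed walk from $q$.
Compute $L\ge1$ such that, for all $q$ and all non-zero eigenvalues
$\lambda,\lambda'$ of $A_{\gamma_q}$, each of $\lambda/\lambda'$ and
$\lambda/|\lambda|$ that is a root of unity has order dividing $L$.

Every walk from $p$ to $t$ is obtained in exactly one way from a simple
path from $p$ to $t$, by inserting a power $\gamma_q^m$ at the first
location $q$ of each cyclic component that the path visits. Each
exponent $m$ is either less than $D$, or uniquely of the form
$D+\rho+Ln$ with $0\le\rho<L$ and $n\in\N$. Fix the simple path, the
exponents below $D$, and the residues $\rho$. This splits the walks from
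$p$ to $t$ into finitely many disjoint, computable \emph{schemes}. Each
scheme is the image of an injective map
\[
\pi(n_1,\dots,n_k)=w_0\,\delta_1^{n_1}\,w_1\cdots\delta_k^{n_k}\,w_k ,
\]
where $k\ge0$ and each $\delta_i$ is the $L$-th power of a cycle. For
such a scheme and $v\in V_p$, define
\[
f_{\pi,v,h}(n)=h\,A_{\pi(n)}\,v \qquad (n\in\N^k).
\]
For $m\ge D$, the entries of $A_{\gamma_q}^m$ are linear combinations of
the functions $m^j\lambda^m$, with $\lambda$ a non-zero eigenvalue. So
$f_{\pi,v,h}$ is an exponential polynomial whose bases are the numbers
$\lambda^L$, and it is non-degenerate by the choice of $L$. Its
coefficients are linear forms in $h$ with computable algebraic
coefficients.

A sequence is \emph{$\K_+$-rational} if it has the form $cB^nb$, where
the row $c$, the matrix $B$ and the column $b$ have entries in $\K_+$.
We call a function on $\N^k$ \emph{decomposable} if it is a finite sum
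of terms $a\,g_1(n_1)\cdots g_k(n_k)$ with $a\in\K_+$ and each $g_i$
being $\K_+$-rational. For $k=0$ this means an element of $\K_+$.

\begin{lemma}\label{lem:real}
Let $h$ have coefficients in $\K$. Some invariant over $\K$ satisfies
$h\ge0$ on $P_t$ if and only if $f_{\pi,v,h}$ is decomposable for every
location $p$, every $v\in V_p$, and every scheme $\pi$ from $p$ to $t$.
\end{lemma}

\begin{proof}
Call a family of polyhedral cones $C_q\subseteq\R^D$ over $\K$ a
\emph{conic invariant} if $V_q\subseteq C_q$ for all $q$, and
$A_eC_p\subseteq C_q$ for all $e:p\to q$. If $(P_q)$ is an invariant,
then the closed convex cones generated by the sets $P_q\times\{1\}$ form
a conic invariant. If $(C_q)$ is a conic invariant, then the slices
$\{x:(x,1)\in C_q\}$ form an invariant. Both constructions preserve the
inequality $h\ge0$ at $t$, so we may work with conic invariants.

Suppose that $(C_q)$ is a conic invariant with $h\ge0$ on $C_t$. Let
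$G_q$ be a matrix over $\K$ whose columns generate $C_q$. There are
matrices $B_e$ and a column $b$ over $\K_+$ with $A_eG_p=G_qB_e$ for each
edge $e:p\to q$, and with $v=G_pb$ for the given $v\in V_p$. The row
$c=hG_t$ is nonnegative, and
\[
f_{\pi,v,h}(n)=
c\,B_{w_k}B_{\delta_k}^{n_k}\cdots B_{w_1}B_{\delta_1}^{n_1}B_{w_0}\,b .
\]
Each entry of $B_{\delta_i}^{n_i}$ is a $\K_+$-rational sequence, so
expanding the product gives a decomposition.

Conversely, suppose that all the functions are decomposable, and fix $p$
and $v\in V_p$. Define $\varphi:E^*\to\K$ by $\varphi(w)=hA_wv$ if $w$ is
a walk from $p$ to $t$, and $\varphi(w)=0$ otherwise. To a term
$a\prod_i g_i(n_i)$ in the decomposition of $f_{\pi,v,h}$, associate the
series
\[
a\,w_0\Bigl(\sum_n g_1(n)\,\delta_1^n\Bigr)w_1\cdots
\Bigl(\sum_n g_k(n)\,\delta_k^n\Bigr)w_k .
\]
It is $\K_+$-rational (Appendix~\ref{app:series}). Since the maps $\pi$
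are injective and the schemes partition the walks, these series add up
to $\varphi$. Hence $\varphi(w)=cB_wb$ for some $c$, $B_e$, $b$ over
$\K_+$. Put
\[
C_q^{v}=\bigl\{x\in\R^D:\ \exists z\ge0 \text{ with }
hA_wx=cB_wz \text{ for all walks $w$ from $q$ to $t$}\bigr\}.
\]
The equations define a subspace over $\K$ of pairs $(x,z)$, so $C^v_q$
is a polyhedral cone over $\K$. Taking $z=b$ gives $v\in C_p^v$. If
$e:q\to q'$ and $z$ witnesses $x\in C^v_q$, then $B_ez$ witnesses
$A_ex\in C^v_{q'}$. The empty walk gives $h\ge0$ on $C_t^v$. Summing the
cones $C_q^v$ over all $p$ and all $v\in V_p$ yields the required conic
invariant.
\end{proof}

A \emph{section} of a function on $\N^k$ is obtained by fixing the
values of some of its variables, possibly none or all. In
Section~\ref{sec:decomp} we define when an exponential polynomial is
\emph{dominated}, and show that a non-degenerate one is decomposable
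exactly when all its sections are dominated. In
Section~\ref{sec:simdom} we show that, for exponential polynomials
depending linearly on an unknown vector, a failure of these conditions
can always be detected at a finite \emph{level}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each location $t$ and each cell $T$ of $T_t$, form the following
instance of the Simultaneous Domination Problem. The unknown is
$y\in\K^J$, the linear form is $\ell$, and the functions are all the
$f_{\pi,v,h_y}$ together with the coordinates $y_j$, the latter viewed as
functions of no variables. By Lemmas~\ref{lem:sep} and~\ref{lem:real}
and Theorem~\ref{thm:decomp}, this instance is solvable if and only if
some invariant over $\K$ has $P_t\cap T=\emptyset$.

Now run two searches in parallel. The first enumerates the families
$(P_q)$ with rational coefficients if $\K=\Q$, or real algebraic
coefficients if $\K=\R$, and tests whether each is a separating
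invariant. The second tests, for $N=1,2,\dots$, whether one of the
instances above is unsolvable at level $N$.

If a separating invariant exists, the first search finds one. For
$\K=\R$ this holds because the separating invariants with a given number
of inequalities are described by a first-order formula with rational
coefficients (Appendix~\ref{app:fo}). If none exists, then one of the
instances is unsolvable, and the second search stops by
Theorem~\ref{thm:compact}. The two outcomes exclude each other.
\end{proof}

\subsection{Hardness results}

\begin{theorem}\label{thm:hard}
Let $G$ be a graph that is not flat. For $\K=\Q$ and for $\K=\R$, the
Polyhedral Invariant Problem over $\K$ is undecidable for programs with
graph $G$, even with linear maps, one initial point and one forbidden
point.
\end{theorem}

We reduce from the infinite Post Correspondence Problem. Given pairs
$(u_i,v_i)$, $1\le i\le k$, of non-empty words over $\{0,1\}$, it asks
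whether $u_{i_1}u_{i_2}\cdots=v_{i_1}v_{i_2}\cdots$ for some infinite
sequence of indices, and it is undecidable~\cite{Ruo85}. The idea of
encoding this problem so that a solution produces a forbidden limit
point is due to Fijalkow et al.~\cite{FLOOPW19}, whose invariants are
not convex. We obtain convexity by passing to quadratic monomials.

\begin{lemma}\label{lem:two}
From an instance of the infinite Post Correspondence Problem one can
compute rational matrices $M_1,M_2$ and a rational point $\xi$ with the
following properties. If the instance has a solution, then every closed
set that contains $\xi$ and is mapped into itself by $M_1$ and $M_2$
contains $0$. Otherwise some polyhedron over $\Q$ contains $\xi$, is
mapped into itself by $M_1$ and $M_2$, and omits $0$.
\end{lemma}

\begin{proof}
For a finite or infinite binary word $u=u(1)u(2)\cdots$, let
$[u]=\sum_j u(j)3^{-j}\in[0,\frac12]$. This map is injective on infinite
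words. Start from $(x,y,z)=(0,1,1)$, and let the index $i$ act by
\[
x'=x+[u_i]\,y-[v_i]\,z,\qquad y'=3^{-|u_i|}y,\qquad z'=3^{-|v_i|}z .
\]
Along an infinite sequence of indices, $y$ and $z$ stay positive and
tend to $0$, while $x$ tends to
$x_\infty=[u_{i_1}u_{i_2}\cdots]-[v_{i_1}v_{i_2}\cdots]$. The convergence
is uniform in the sequence. Thus $x_\infty$ is a continuous function on
the compact space $\{1,\dots,k\}^\omega$, and its zeros are the solutions
of the instance.

Put $X=x^2$ and $Z=(xy,xz,y^2,yz,z^2)$. The index $i$ induces a linear
map $S_i:(X,Z)\mapsto(X',Z')$ of $\R^6$. Reading off its coefficients,
we find for the supremum norm and all $(X,Z)\in\R^6$ that
\[
|X'-X|\le3\|Z\|,\qquad \|Z'\|\le\tfrac23\|Z\| .
\]
Hence, for every $\varepsilon>0$, each $S_i$ maps the polyhedron
$H_\varepsilon=\{X\ge\varepsilon+9\|Z\|\}$ into itself.

On $(\R^6)^k$, let $M_1$ shift the $k$ blocks cyclically, and let $M_2$
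apply $S_i$ to the $i$-th block for every $i$. Let $\xi$ have first block
$\xi_0=(0,0,0,1,1,1)$ and all other blocks zero. The points reachable
from $\xi$ are those in which one block equals
$S_{i_m}\cdots S_{i_1}\xi_0$, for some $m\ge0$ and some indices, and the
others are zero. If the instance has a solution, then $0$ is a limit of
such points, which proves the first claim.

Otherwise, choose a positive rational $\varepsilon<\min x_\infty^2$. By
uniform convergence there is $m$ such that all points
$S_{i_m}\cdots S_{i_1}\xi_0$ lie in $H_\varepsilon$. Let $Y$ be the union
of $H_\varepsilon$ with the finitely many points reached from $\xi_0$ in
fewer than $m$ steps. Each $S_i$ maps $Y$ into itself. The form $X+Z_3$
is at least $\varepsilon$ on $H_\varepsilon$ and equals $x^2+y^2>0$ at
the other points of $Y$, so it has a positive lower bound on $Y$. Place a
copy of $Y$ in each of the $k$ blocks, and take the closed convex hull of
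these copies. This is a polyhedron over $\Q$ that contains $\xi$ and is
mapped into itself by $M_1$ and $M_2$. The sum of $X+Z_3$ over the blocks
has a positive lower bound on it, so it omits $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Some location $q$ of $G$ has two outgoing edges $e_1,e_2$ that stay in
its component. Label $e_i$ by $M_i$ and all other edges by the identity.
Let $I_q=\{\xi\}$ and $T_q=\{0\}$, and let all other initial and
forbidden sets be empty. If the instance has no solution, then using the
polyhedron of Lemma~\ref{lem:two} at every location gives a separating
invariant. Conversely, let $(P_p)$ be any invariant. A shortest walk from
the endpoint of $e_i$ back to $q$ uses only identity edges, so
$M_iP_q\subseteq P_q$. If the instance has a solution, then $0\in P_q$.
\end{proof}

\section{Positive Decomposition}\label{sec:decomp}

In this section we characterise the decomposable exponential
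polynomials. Call a monomial \emph{positive} if all its bases are
positive real numbers. In one variable, define a partial order by
\[
n^j\lambda^n\preceq n^{j'}\lambda'^n
\quad\iff\quad
(\lambda=\lambda'\text{ and }j\le j')
\ \text{ or }\
(\lambda'>0\text{ and }|\lambda|<\lambda').
\]
In several variables, compare monomials factor by factor. If
$\mu\prec\mu'$, then $\mu(n)/\mu'(n)\to0$ as all the variables tend to
infinity.

The \emph{support} of an exponential polynomial $f$ consists of the
monomials obtained from those with non-zero coefficient by replacing
each base, independently of the others, by a conjugate over $\K$ (which
may be the base itself). We call a $\K$-valued $f$ \textbf{dominated} if
every maximal element of its support is a positive monomial and has a
positive coefficient in $f$. The zero function is dominated, and a
function of no variables is dominated exactly when it is nonnegative.

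In one variable the support of a $\K$-valued $f$ is just the set of
monomials with non-zero coefficient, and the positive monomials are
totally ordered. So a non-zero dominated sequence has a greatest
monomial, has a dominating root in the sense of
Appendix~\ref{app:series}, and is eventually positive.

Two examples illustrate the definition. The polynomial
$n_1^2-n_1n_2+n_2^2$ is nonnegative but not dominated, since $n_1n_2$ is
maximal. With $\alpha=(3+\sqrt5)/2$, the integer-valued function
$\alpha^{n_1-n_2}+\alpha^{n_2-n_1}$ is dominated for $\K=\R$. It is not
dominated for $\K=\Q$, because its support then contains
$\alpha^{n_1+n_2}$. This is essentially Reutenauer's example separating
$\R_+$-rational from $\Q_+$-rational series~\cite[Chap.~7]{BR11}.

\begin{theorem}\label{thm:decomp}
A non-degenerate $\K$-valued exponential polynomial is decomposable if
and only if all its sections are dominated.
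\end{theorem}

The proof uses two lemmas, which are stated and proved in
Appendix~\ref{app:tech}.

\begin{proof}
Let $f$ be decomposable. Its sections are again decomposable and
non-degenerate, so it suffices to show that $f$ is dominated. Finitely
many sequences $g$ occur in a decomposition of $f$. By
Theorem~\ref{thm:soittola}(a), we can choose a common $s\ge1$, and then a
large multiple $r$ of $s$, such that each $g(sn+r)$ is either zero or an
exponential polynomial with a dominating root. Being nonnegative, each of
these sequences is dominated. By Lemma~\ref{lem:closure}(a), the function
$f(sn_1+r,\dots,sn_k+r)$ is dominated. By Lemma~\ref{lem:closure}(b), so
is $f$.

For the converse we use induction on the number $k$ of variables. The
case $k=0$ is immediate, so let $k\ge1$. By Lemma~\ref{lem:tail}, $f$ is
a finite sum of products $g_1(n_1)\cdots g_k(n_k)$ of non-zero dominated
sequences. Choose a threshold $N$ from which all these sequences are
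positive, and write $\mathbf{1}[\cdot]$ for an indicator function. Each
$\mathbf{1}[n\ge N]\,g_i(n)$ is a nonnegative linear recurrence sequence
over $\K$ with a dominating root, so it is $\K_+$-rational by
Theorem~\ref{thm:soittola}(b). Hence the first term on the right of
\[
f=f\cdot\prod_{i=1}^k\mathbf{1}[n_i\ge N]
\;+\;\sum_{i=1}^k\sum_{a=0}^{N-1}
f|_{n_i=a}\cdot\mathbf{1}[n_i=a]\prod_{j<i}\mathbf{1}[n_j\ge N]
\]
is decomposable. Each section $f|_{n_i=a}$ is decomposable by the
induction hypothesis. The indicator sequences are $\K_+$-rational, and
$\K_+$-rational sequences are closed under pointwise product. So the
other terms are decomposable as well.
\end{proof}

\section{Simultaneous Domination}\label{sec:simdom}

An instance of the \textbf{Simultaneous Domination Problem} consists of
a rational linear form $\ell$ on $\K^r$ and a finite list of $\K$-valued
exponential polynomials $f_y$ that depend linearly on $y\in\K^r$. They
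are given by finitely many monomials with algebraic bases, whose
coefficients are linear forms in $y$ with algebraic coefficients. The
instance is \emph{solvable} if there is $y\in\K^r$ such that $\ell(y)>0$
and every section of every $f_y$ in the list is dominated.

A section has \emph{level $N$} if all the values it fixes are at most
$N$. The instance is \emph{solvable at level $N$} if there is
$y\in\K^r$ such that $\ell(y)>0$ and the finitely many sections of level
$N$ are dominated.

\begin{theorem}\label{thm:compact}
It is decidable whether an instance is solvable at a given level. An
instance that is solvable at every level is solvable.
\end{theorem}

\begin{proof}
Solvability at level $N$ asks for a point of $\K^r$ satisfying a
computable Boolean combination of linear equations and strict linear
inequalities with real algebraic coefficients. This is decidable by
Appendix~\ref{app:fo}.

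Now suppose that the instance is solvable at every level. We add $\ell$
to the list as a function of no variables, which changes nothing. We use
the letter $S$ for a member of the list together with a choice of values
for some of its variables, and write $f^S_y$ for the resulting section.

\medskip
\textbf{Reduction to strict inequalities.}
Let $K_N$ be the set of $y\in\K^r$ for which all sections of level $N$
are dominated. It is closed under addition by
Lemma~\ref{lem:closure}(a). The sets $K_N$ decrease, so there is $N_0$
such that all $K_N$ with $N\ge N_0$ span the same subspace $W$ of $\K^r$.
Let $W_\R$ be the real span of $W$.

For each $S$, let $\Sigma_S$ be the union of the supports of $f^S_y$ over
all $y\in W$. Let $\kappa_{S,\mu}(y)$ be the coefficient of $\mu$ in
$f^S_y$, extended linearly to $W_\R$. Define
\[
\LL=\{\kappa_{S,\mu}:\ S\text{ arbitrary},\
        \mu\text{ maximal in }\Sigma_S\}.
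\]
This set contains $\ell$, since $\ell$ does not vanish on $W$.

Let $S$ have level $N\ge N_0$, and let $\mu$ be maximal in $\Sigma_S$.
As $K_N$ spans $W$, the monomial $\mu$ lies in the support of $f^S_y$ for
some $y\in K_N$. For any such $y$ it is maximal in that support, so $\mu$
is positive and $\kappa_{S,\mu}(y)>0$. For all other $y\in K_N$ we have
$\kappa_{S,\mu}(y)=0$. Thus $\kappa_{S,\mu}$ is a real linear form that
is nonnegative on $K_N$ and positive somewhere on $K_N$. Adding finitely
many points of $K_N$, for a large enough $N$, we conclude:
\begin{equation}\label{eq:finite}
\text{any finitely many forms in $\LL$ are all positive at some point of
$W$.}
\end{equation}

It suffices to find $y\in W$ at which every form in $\LL$ is positive.
Indeed, the support of $f^S_y$ is then a subset of $\Sigma_S$ containing
all maximal elements of $\Sigma_S$. These are positive monomials with
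positive coefficients, so $f_y^S$ is dominated.

\medskip
\textbf{Limit directions.}
Fix a norm on the linear forms on $W_\R$, and let $\mathcal{X}$ be the
closure of $\{\kappa/\|\kappa\|:\kappa\in\LL\}$. We claim that every
element of $\mathcal{X}$ is a nonnegative combination of finitely many
forms in $\LL$.

Consider a convergent sequence of normalised forms
$\kappa_{S_m,\mu_m}/\|\kappa_{S_m,\mu_m}\|$. Passing to a subsequence, we
may assume that all the $S_m$ fix the same variables of the same
function, that $\mu_m=\mu$ is constant, and that each fixed value either
is constant or tends to infinity. If all are constant there is nothing to
prove. Otherwise, let $S$ fix only the constant values, and let $a_m$ be
the tuple of the remaining values. Write the monomials of $f^S_y$ as
pairs $(\nu,\mu')$, where $\nu$ involves the variables set to $a_m$ and
$\mu'$ involves the free ones. Then
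\begin{equation}\label{eq:expand}
\kappa_{S_m,\mu'}=\sum_\nu \nu(a_m)\,\kappa_{S,(\nu,\mu')} ,
\end{equation}
and $\Sigma_{S_m}$ is contained in the projection $\Sigma'$ of $\Sigma_S$
onto the second component.

Choose a maximal element $\mu'$ of $\Sigma'$ with $\mu\preceq\mu'$. Let
$R=\{\nu:(\nu,\mu')\in\Sigma_S\}$, and let $\nu_1,\dots,\nu_p$ be the
maximal elements of $R$. Each $(\nu_i,\mu')$ is maximal in $\Sigma_S$.
Hence $\nu_i$ is positive, and $\kappa_i=\kappa_{S,(\nu_i,\mu')}$ belongs
to $\LL$. Put $Z_m=\sum_i\nu_i(a_m)$, which is positive for large $m$.

The terms of \eqref{eq:expand} with $\nu\notin R$ vanish on $W_\R$. Every
non-maximal $\nu\in R$ lies strictly below some $\nu_i$, so
$\nu(a_m)/Z_m\to0$. After passing to a further subsequence along which
the ratios $\nu_i(a_m)/Z_m$ converge, we obtain
\[
\frac{\kappa_{S_m,\mu'}}{Z_m}\longrightarrow\sum_{i=1}^p\theta_i\kappa_i,
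\qquad \theta_i\ge0,\quad\sum_{i=1}^p\theta_i=1 .
\]
The limit is non-zero by \eqref{eq:finite}. So for large $m$ the form
$\kappa_{S_m,\mu'}$ is non-zero on $W$, and therefore
$\mu'\in\Sigma_{S_m}$. Since $\mu$ is maximal in $\Sigma_{S_m}$, it
follows that $\mu=\mu'$. The limit of the original sequence is thus a
positive multiple of $\sum_i\theta_i\kappa_i$, which proves the claim.

\medskip
\textbf{Separation.}
Suppose that $0$ were a convex combination of elements of $\mathcal{X}$.
These have norm $1$, so by the claim some non-trivial nonnegative
combination of forms in $\LL$ would vanish, contrary to
\eqref{eq:finite}. Hence the convex hull of $\mathcal{X}$, which is
compact by Carath\'eodory's Theorem, does not contain $0$. So there is
$y\in W_\R$ with $\kappa(y)\ge1$ for all $\kappa\in\mathcal{X}$. Since
$\mathcal{X}$ is bounded and $W$ is dense in $W_\R$, some nearby point of
$W$ makes every form in $\mathcal{X}$ positive, and hence every form in
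$\LL$.
\end{proof}

\appendix

\section{Preliminaries}

\subsection{Polyhedra}

We use the following facts, for which see~\cite{Sch86}. A cone is a
polyhedron over $\K$ if and only if it is generated by finitely many
vectors over $\K$. Polyhedra over $\K$ are closed under intersection,
sum, linear maps over $\K$, and taking the closed convex hull of a finite
union. The closed convex cone generated by a polyhedron over $\K$ is a
polyhedron over $\K$. A finite system of linear equations and
inequalities over $\K$ that has a real solution has one in $\K$.

\begin{theorem}[Motzkin]\label{thm:motzkin}
Let $A$ and $B$ be matrices over $\K$, where $B$ has at least one row.
The system $Ax\ge0$, $Bx>0$ has no solution if and only if $yA+zB=0$ for
some row vectors $y,z$ over $\K_+$ with $z\ne0$.
\end{theorem}

\subsection{Rational series}\label{app:series}

A function $\varphi:E^*\to\K$, also written as the series
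$\sum_w\varphi(w)\,w$, is \emph{$\K_+$-rational} if
$\varphi(e_1\cdots e_m)=cB_{e_m}\cdots B_{e_1}b$ for some row $c$,
matrices $B_e$ and column $b$ over $\K_+$. Sequences are the case of a
one-letter alphabet. The class contains all finitely supported functions
into $\K_+$. It is closed under sum, concatenation product, pointwise
product, and substitution of a non-empty word for a
letter~\cite[Chap.~1]{BR11}.

A linear recurrence sequence \emph{has a dominating root} if its
generating function has exactly one pole of least modulus, of any
multiplicity. The following theorem is proved in~\cite[Chap.~8]{BR11}.

\begin{theorem}[Berstel~\cite{Ber71}, Soittola~\cite{Soi76}]
\label{thm:soittola}
\leavevmode
\begin{enumerate}
\item[(a)] If $g$ is a $\K_+$-rational sequence, then for some $s\ge1$
the sequence $g(sn)$ is eventually zero or has a dominating root.
\item[(b)] A nonnegative linear recurrence sequence over $\K$ that has a
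dominating root is $\K_+$-rational.
\end{enumerate}
\end{theorem}

\subsection{Algebraic numbers and the theory of the reals}\label{app:fo}

One can compute exactly with algebraic numbers, list their conjugates,
and recognise roots of unity~\cite{Coh93}. The first-order theory of the
reals is decidable, and a satisfiable formula with real algebraic
coefficients has a real algebraic solution~\cite{Tar51}.

It is also decidable whether a Boolean combination of linear equations
and strict inequalities with real algebraic coefficients has a rational
solution. It suffices to treat a conjunction of equations and strict
inequalities. Expanding the equations in a $\Q$-basis of the number field
generated by their coefficients gives a rational linear system with the
same rational solutions. Its rational solutions are dense among its real
ones. So one of them satisfies the strict inequalities if and only if a
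real one does.

\section{Technical lemmas}\label{app:tech}

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item[(a)] Sums and $\K_+$-multiples of dominated functions are
dominated. If $g_1,\dots,g_k$ are dominated sequences, then
$g_1(n_1)\cdots g_k(n_k)$ is dominated.
\item[(b)] Let $f$ be a non-degenerate $\K$-valued exponential
polynomial, and let $s\ge1$ and $r\ge0$ be integers. Then $f$ is
dominated if and only if $f'=f(sn_1+r,\dots,sn_k+r)$ is dominated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu$ be maximal in the union of the supports of the summands. It
is maximal in each support that contains it, so it is positive and its
total coefficient is positive. The support of the sum lies in the union,
so these monomials $\mu$ are exactly its maximal elements. The claim
about multiples is clear. The support of a product in separate variables
is the product of the supports. Its maximal elements are the products of
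maximal elements, and the coefficients multiply.

(b) Let $\mu^*$ be obtained from a monomial $\mu$ by raising each base to
the power $s$. By non-degeneracy, on the monomials under consideration
the map $\mu\mapsto\mu^*$ is injective, preserves and reflects both
positivity and $\preceq$, and commutes with conjugation. The substitution
turns $\mu=\prod_i n_i^{j_i}\lambda_i^{n_i}$ into
$\bigl(\prod_i s^{j_i}\lambda_i^r\bigr)\mu^*$ plus monomials with the same
bases as $\mu^*$ and smaller degree vectors. So, for each tuple of bases,
the maximal degree vectors with non-zero coefficient are the same in $f$
and in $f'$. It follows that $\mu\mapsto\mu^*$ is a bijection between the
maximal elements of the two supports. For such $\mu$, no monomial with
the same bases and a larger degree vector occurs in $f$. Hence the
coefficient of $\mu^*$ in $f'$ is that of $\mu$ in $f$ times
$\prod_i s^{j_i}\lambda_i^r$, and this factor is positive when $\mu$ is
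positive.
\end{proof}

\begin{lemma}\label{lem:tail}
A dominated function $f$ of $k\ge1$ variables is a finite sum of products
$g_1(n_1)\cdots g_k(n_k)$ of non-zero dominated sequences.
\end{lemma}

\begin{proof}
For a conjugacy class $\Gamma$ of bases over $\K$ and $j\in\N$, let
$U(\Gamma,j)$ be the $\K$-span of the sequences
\[
n^j\sum_{\lambda\in\Gamma}\lambda^{n+r}\qquad(0\le r<|\Gamma|).
\]
These are $\K$-valued. By Vandermonde's determinant, they form a basis of
the complex span of the monomials $n^j\lambda^n$ with $\lambda\in\Gamma$.
Products of such sequences in the $k$ variables are $\K$-valued and
linearly independent over $\C$, and $f$ lies in their complex span. Since
$f$ is $\K$-valued, its coordinates lie in $\K$. Thus $f$ is a sum of
non-zero \emph{blocks}, belonging to distinct spaces
$U(\Gamma_1,j_1)\otimes\cdots\otimes U(\Gamma_k,j_k)$. The support of such
a block consists of all monomials with degrees $j_i$ and bases in the
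$\Gamma_i$, and the support of $f$ is the union of these sets.

The support of each block lies below a single maximal element of the
support of $f$. To see this, choose $\lambda_i\in\Gamma_i$ of largest
modulus, taking one that is not a positive real if possible. The monomial
with these bases and degrees $j_i$ lies below some maximal element
$M=M_1(n_1)\cdots M_k(n_k)$, and $M$ is positive. If $\lambda_i$ is not a
positive real, then the base of $M_i$ exceeds $|\lambda_i|$. Otherwise
all other elements of $\Gamma_i$ have modulus less than $\lambda_i$. In
both cases $n^{j_i}\lambda^n\preceq M_i$ for all $\lambda\in\Gamma_i$.

Assign each block to such an $M$, and let $f_M$ be the sum of the blocks
assigned to $M$. The block whose support contains $M$ must be assigned to
$M$, so the coefficient of $M$ in $f_M$ is positive. It suffices to treat
a single $f_M$.

We have $f_M\in U_1\otimes\cdots\otimes U_k$, where $U_i$ is the sum of
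the spaces $U(\Gamma_i,j_i)$ that occur in the blocks of $f_M$. All
monomials occurring in $U_i$ are at most $M_i$. Let $a_i$ be the
coefficient of $M_i$, which is a non-zero real linear form on the real
span of $U_i$. Every $g\in U_i$ with $a_i(g)>0$ is non-zero and
dominated. Put $a=a_1\otimes\cdots\otimes a_k$, so that $a(f_M)>0$, and let
\[
\mathcal{G}=\{g_1\otimes\cdots\otimes g_k:\
g_i\in U_i,\ a_i(g_i)>0\text{ for all }i\}.
\]

Let $\psi$ be a real linear form on the real span of
$U_1\otimes\cdots\otimes U_k$ that is nonnegative on $\mathcal{G}$. By
density and continuity, $\psi(g_1\otimes\cdots\otimes g_k)\ge0$ whenever
each $g_i$ lies in the real span of $U_i$ and satisfies $a_i(g_i)\ge0$.
If moreover $a_i(g_i)=0$ for some $i$, then $g_i$ may be replaced by
$-g_i$, so $\psi$ vanishes on that product. Choose a basis of each real
span consisting of one vector with $a_i=1$ and a basis of $\ker a_i$.
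Evaluating $\psi$ on products of basis vectors shows that it is a
nonnegative multiple of $a$.

The closed convex cone generated by $\mathcal{G}$ is therefore the
halfspace $\{a\ge0\}$. A convex set contains the interior of its closure,
so $f_M$ is a nonnegative real combination of finitely many elements of
$\mathcal{G}$. All these vectors have coordinates in $\K$, so the
multipliers can be taken in $\K_+$. Absorbing the non-zero multipliers
into the factors $g_1$ completes the proof.
\end{proof}

\end{document}
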